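\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\quot}{\mathsf{Quot}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\aj}{\mathsf{a}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
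\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\bd}{\underline{d}}
\newcommand{\be}{\widetilde{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Kos}{\mathrm{Kos}}

\begin{document}

\title[Moduli of bundles in the derived categories of Quot schemes]{Moduli of vector bundles in the derived categories of Quot schemes on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a vector bundle of rank $r$ on a smooth projective curve. We show that the derived category of the moduli space of stable bundles, of any rank $n<r$ and coprime degree, is a semiorthogonal component of the derived category of the Quot scheme of torsion quotients of $V$ of large length and fixed determinant. The kernel is an exterior power of a tautological bundle. It also embeds every finite part of the Harder--Narasimhan decomposition of the moduli stack. The proofs rest on a formula for the extension groups between exterior powers of tautological bundles of higher rank.
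\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Quot schemes and moduli of bundles}

Let $C$ be a connected smooth complex projective curve of genus $g\geq 2$, and let $V$ be a vector bundle of rank $r$ on $C$. We write $\quot_d=\quot_d(V)$ for the smooth projective variety of length $d$ quotients $V\twoheadrightarrow F$, and
$$
0\to\CE\to V\to\CF\to 0
$$
for the universal sequence on $\quot_d\times C$. Pull-backs along projections are often omitted from the notation. A vector bundle $A$ on $C$ determines the tautological bundle
$$
A^{[d]}=\pi_*(\CF\otimes A),\qquad \pi:\quot_d\times C\to\quot_d .
$$
We write $\DD_X$ for the bounded derived category of coherent sheaves on $X$.

Toda \cite{toda} and Marian--Negu\c{t} \cite{mn} constructed semiorthogonal decompositions
\begin{equation}
\label{eqn:sod}
\DD_{\quot_d}=\Big\langle \DD_{C^{(d_0)}\times\dots\times C^{(d_{r-1})}}\ \Big|\ \bd=(d_0,\dots,d_{r-1}),\ \ d_0+\dots+d_{r-1}=d\Big\rangle .
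\end{equation}
We use the one from \cite{mn}. Let $\MM(n,e)$ be the moduli space of stable bundles of coprime rank $n$ and degree $e$. Its Betti numbers were computed from those of Quot schemes by Bifet, Ghione and Letizia \cite{bgl}. In \cite[Remark 1]{mn} it is suggested that its derived category might likewise be approached from \eqref{eqn:sod}.

Such an approach needs a functor between the two categories which loses no information. The map $(E\subset V)\mapsto E$ of \cite{bgl} is only a rational map to the moduli space, and does not directly give one. In this paper we construct such a functor by other means, in every rank. A stable bundle $E$ is sent to an exterior power of $E^{[d]}$.

\subsection{The embedding}

Consider the composition of the support map and the Abel--Jacobi map,
$$
\aj:\quot_d\xrightarrow{\ s\ } C^{(d)}\longrightarrow \Pic^d .
$$
It is surjective for $d\geq g$. Throughout, $\Lambda\in\Pic^d$ denotes a regular value of $\aj$, for instance a general line bundle, and $\quot_\Lambda=\aj^{-1}(\Lambda)$ is the corresponding smooth fiber.

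A universal bundle $\CU$ on $\MM(n,e)\times C$ gives a vector bundle $\CU^{[d]}$ on $\MM(n,e)\times\quot_d$. We define
\begin{align*}
\Phi^{n,e}_\ell&:\DD_{\MM(n,e)}\to\DD_{\quot_\Lambda}, &
\Phi^{n,e}_\ell(\gamma)&=R\pr_{\quot_\Lambda *}\big(\gamma\otimes\wedge^\ell\CU^{[d]}\big),\\
\widetilde\Phi^{n,e}_\ell&:\DD_{\MM(n,e)\times\Pic^d}\to\DD_{\quot_d}, &
\widetilde\Phi^{n,e}_\ell(\gamma)&=R\pr_{\quot_d *}\big(L(\Id\times\aj)^*\gamma\otimes\wedge^\ell\CU^{[d]}\big).
\end{align*}

\begin{theorem}
\label{thm:main}
Suppose that
\begin{equation}
\label{eqn:range}
\gcd(n,e)=1,\qquad n<r,\qquad n^2(g-1)<\ell\leq d-g .
\end{equation}

\noindent (a) The functors $\Phi^{n,e}_\ell$ and $\widetilde\Phi^{n,e}_\ell$ are fully faithful.

\medskip

\noindent (b) If $(n',e',\ell')$ also satisfies \eqref{eqn:range}, then
$$
\Hom^\bullet\big(\Phi^{n,e}_\ell(\gamma),\Phi^{n',e'}_{\ell'}(\gamma')\big)=0\qquad\text{for all }\gamma,\gamma',
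$$
provided that either $\ell>\ell'$, or $\ell=\ell'$ and $0<en'-e'n<\ell-nn'(g-1)$.

\medskip

\noindent (c) The image of $\widetilde\Phi^{n,e}_\ell$ lies in the subcategory generated by those blocks of \eqref{eqn:sod} for which
\begin{equation}
\label{eqn:blocks}
d_1+2d_2+\dots+nd_n=\ell\qquad\text{and}\qquad d_i=0\text{ for }i>n .
\end{equation}
\end{theorem}

Thus any finite set of moduli spaces of rank less than $r$, ordered by slope, forms a semiorthogonal collection on a single Quot scheme. The condition $n<r$ cannot be improved, even if one changes the kernel. For a very general curve and $n\geq r$, the category $\DD_{\MM(n,e)\times\Pic^d}$ does not embed in $\DD_{\quot_d}$ for any $d$ (Proposition \ref{prop:sharp}).

\subsection{Unstable bundles}

The calculation of \cite{bgl} involves all Harder--Narasimhan strata, finitely many at a time. Our second result does the same for derived categories.

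Fix $n<r$, an arbitrary degree $e$, and a real number $c\geq e/n$. Let $\fB=\fB^{\leq c}_{n,e}$ be the stack of bundles of rank $n$ and degree $e$ all of whose nonzero subsheaves have slope at most $c$. It is smooth and of finite type, and these stacks exhaust the moduli stack as $c$ grows. Its universal bundle $\CU$ defines a functor
$$
\Phi_\ell:\DD_{\fB}\to\DD_{\quot_\Lambda},\qquad \Phi_\ell(G)=R\pr_{\quot_\Lambda *}\big(G\otimes\wedge^\ell\CU^{[d]}\big).
$$

Given a splitting $E=E'\oplus K$ of a point of $\fB$, let $\BC^*$ act on $E$ by scaling $K$. It then acts on the cohomology of the derived fiber $G|_E$ of any $G\in\DD_\fB$. We normalize weights so that the fibers of $K$ have weight $1$. For $K=E$ we speak of the central weight.

\begin{definition}
An object $G\in\DD_\fB$ is \emph{negative} if, for every splitting $E=E'\oplus K$ in $\fB$ with $k=\rank K>0$, all weights of $G|_E$ are less than $-k^2(g-1)$.
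\end{definition}

\begin{theorem}
\label{thm:stack}
If $d\geq \ell+g$, then $\Phi_\ell$ is fully faithful on the subcategory of negative objects of central weight $-\ell$.
\end{theorem}

Every object becomes negative after a twist by a line bundle, and this gives the following.

\begin{corollary}
\label{cor:hn}
Every thick subcategory of $\DD_\fB$ generated by finitely many objects of the same central weight embeds fully faithfully in $\DD_{\quot_\Lambda}$ for all $d\gg0$. In particular, for coprime pairs $(n_i,e_i)$ with
$$
\frac{e_1}{n_1}>\dots>\frac{e_m}{n_m}\qquad\text{and}\qquad n_1+\dots+n_m<r,
$$
the category $\DD_{\MM(n_1,e_1)\times\dots\times\MM(n_m,e_m)}$ is an admissible subcategory of $\DD_{\quot_\Lambda}$ for $d\gg0$. Any finite number of such products with the same total rank and degree can be embedded semiorthogonally.
\end{corollary}

\begin{remark}
The closest earlier result is due to Krug \cite{krug2}. He embeds $\DD_{\MM(n,e)}$ in the derived category of the orbifold $[C^\ell/S_\ell]$ for $\ell\geq\dim\MM(n,e)$. His proof observes that $S^\ell\Ext^\bullet(E,E')$ has the shape required by the Bondal--Orlov criterion, and we use this observation for Theorem \ref{thm:main}(a). It does not apply to unstable bundles. For Theorem \ref{thm:stack} we use instead the local cohomology method of Teleman \cite{teleman}, as developed in \cite{tw, hl1}.

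Lee and Moon \cite[Conjecture 1.2]{lm} conjecture that the derived category of the moduli space with fixed determinant decomposes into derived categories of products of symmetric powers and Jacobians. In rank two this is a theorem of Tevelev--Torres and Tevelev \cite{tt, tevelev}, extended to varying determinant in \cite{krug2}. Such a decomposition is the eventual goal of the suggestion in \cite{mn}, and \emph{we do not prove it}. Theorem \ref{thm:main}(c) locates $\DD_{\MM(n,e)\times\Pic^d}$ inside explicit blocks of \eqref{eqn:sod}, but an admissible subcategory need not inherit a decomposition from the ambient category. We also do not describe the orthogonal complement of the image.
\end{remark}

\subsection{Cohomology of tautological bundles}

Both theorems depend on the following formula, which holds in every genus. Symmetric and exterior powers of graded vector spaces are taken in the graded sense.

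\begin{theorem}
\label{thm:taut}
Let $A$ and $B$ be vector bundles on $C$ with $\rank A<r$. For all $a\geq0$ and $0\leq b\leq d-g$ we have
$$
R\aj_*\,\mathcal{H}om\big(\wedge^aA^{[d]},\wedge^bB^{[d]}\big)\cong S^a\Ext^\bullet_C(A,B)\otimes\wedge^{b-a}H^\bullet(C,V\otimes B)\otimes\CO_{\Pic^d},
$$
where the right-hand side is zero for $a>b$. Consequently
\begin{equation}
\label{eqn:ext}
\Ext^\bullet_{\quot_\Lambda}\big(\wedge^aA^{[d]},\wedge^bB^{[d]}\big)\cong S^a\Ext^\bullet_C(A,B)\otimes\wedge^{b-a}H^\bullet(C,V\otimes B).
\end{equation}
\end{theorem}

When $A$ is a sum of line bundles and $B$ is a line bundle, the extension groups on $\quot_d$ are given for all $d$ by \cite[Theorem 3]{mn}, which proved conjectures of \cite{os, krug1}. Bundles of higher rank were treated in \cite{krug1} for $a,b\leq 1$. For results in genus zero, see \cite{mos, gls}. Our application needs both $B$ of higher rank and $b$ large. The proof handles all values of $a$ at once, by replacing $V$ with the graded bundle $V\oplus A^\vee[1]$.

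\section{Fundamentals}

\subsection{Projective bundles}

Projective bundles parameterize rank one quotients. On a $\BP^{N}$-bundle, the line bundles $\CO(-1),\dots,\CO(-N)$ have zero derived direct image. As a first consequence, the Abel--Jacobi map satisfies
\begin{equation}
\label{eqn:aj}
R(C^{(d)}\to\Pic^d)_*\CO=\CO\qquad\text{for }d\geq g .
\end{equation}
Indeed, add a fixed divisor of degree $m\gg0$. This presents $C^{(d)}$ inside a $\BP^{d+m-g}$-bundle over $\Pic^d$, as the zero locus of a regular section of $\CO(1)$ tensored with a rank $m$ bundle from the base. The Koszul resolution then gives \eqref{eqn:aj}.

\subsection{Nested Quot schemes}

We use two nested Quot schemes from \cite[Section 2]{mn}. The first is
$$
\quot_{1,\dots,d}=\big\{E^{(d)}\subset\dots\subset E^{(1)}\subset E^{(0)}=V\big\},\qquad \text{length }V/E^{(i)}=i .
$$
The support map $s_d:\quot_{1,\dots,d}\to C^d$ is a tower of $d$ bundles with fiber $\BP^{r-1}$. Their tautological line bundles are $\CL_1,\dots,\CL_d$, counted from the top, where $\CL_i$ has fiber $H^0(E^{(d-i)}/E^{(d-i+1)})$.

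The map $t:\quot_{1,\dots,d}\to\quot_d$ is a generically finite surjection of smooth projective varieties. Hence every $\gamma\in\DD_{\quot_d}$ is a direct summand of $Rt_*Lt^*\gamma$. The flag filters $t^*A^{[d]}$, so $t^*\wedge^aA^{[d]}$ has a filtration with quotients
\begin{equation}
\label{eqn:filtration}
\CL_1^{k_1}\otimes\dots\otimes\CL_d^{k_d}\otimes s_d^*\big(\wedge^{k_1}A\boxtimes\dots\boxtimes\wedge^{k_d}A\big),\qquad 0\leq k_i\leq\rank A,\quad \sum k_i=a .
\end{equation}

\begin{lemma}
\label{lem:base}
If $d\geq g$ and $\rank A<r$, then $R\aj_*\CO=\CO$ and $R\aj_*(\wedge^aA^{[d]})^\vee=0$ for all $a>0$.
\end{lemma}

\begin{proof}
The functor $Ls^*$ is the embedding of the block $(d,0,\dots,0)$ of \eqref{eqn:sod}. So $Rs_*\CO=\CO$, and the first claim follows from \eqref{eqn:aj}.

For the second claim, push the dual of \eqref{eqn:filtration} down the tower $s_d$. At the first index with $k_i>0$ we get zero, because $k_i<r$. Therefore $Rs_{d*}\,t^*(\wedge^aA^{[d]})^\vee=0$. Since $\aj\circ t$ factors through $s_d$, the claim follows by passing to a direct summand.
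\end{proof}

The second nested Quot scheme is
$$
Y=\quot_{1,d}=\big\{E\subset V'\subset V\big\},\qquad\text{length }V/V'=1,\quad\text{length }V/E=d .
$$
Let $p:Y\to\quot_d$ and $q:Y\to\BP(V)$ record $E$ and $V'$, and let $p_C:Y\to C$ record the support of $V/V'$. The map $q$ is smooth, with fibers $\quot_{d-1}(V')$. We write $\CL$ for $\CO_{\BP(V)}(1)$ and for its pull-back to $Y$. The next lemma appears in \cite[Section 5.4]{mn}.

\begin{lemma}
\label{lem:hecke}
The natural map $\CF\to R(p\times p_C)_*\CL$ is an isomorphism.
\end{lemma}

\begin{proof}
The variety $Y$ has codimension $r$ in $\quot_d\times\BP(V)$, where it is the zero locus of $\CE\to\CO(1)$. So $\CL$ is resolved by the bundles $\wedge^i\CE\otimes\CO(1-i)$ for $0\leq i\leq r$. Only $i=0$ and $i=1$ contribute to the direct image on $\quot_d\times C$, and they give the complex $\CE\to V$.
\end{proof}

\subsection{The blocks}
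\label{sub:blocks}

For integers $k_1,\dots,k_d$, consider the functor
$$
\be_{k_1}\circ\dots\circ\be_{k_d}:\DD_{C^d}\to\DD_{\quot_d},\qquad\gamma\mapsto Rt_*\big(\CL_1^{k_1}\otimes\dots\otimes\CL_d^{k_d}\otimes s_d^*\gamma\big).
$$
We need two facts from \cite[Theorem 1(a) and Section 5]{mn}.

\begin{itemize}
\item If $0\leq k_1\leq\dots\leq k_d<r$, then the image of this functor lies in the block $\bd$ of \eqref{eqn:sod}, where $d_i$ is the multiplicity of $i$ in the sequence.
\item If two consecutive entries are $(j,i)$ with $j>i$, then the image lies in the triangulated subcategory generated by the images for the sequences in which these entries are replaced by $(k,i+j-k)$, with $i\leq k<j$.
\end{itemize}

\section{The cohomology of tautological bundles}

\subsection{A graded version of the universal quotient}

Fix a vector bundle $A$ of rank less than $r$. Set
$$
\CV=V\oplus A^\vee[1]\quad\text{on }C,\qquad\qquad \CK=\bigoplus_{a\geq0}(\wedge^aA^{[d]})^\vee[a]\quad\text{on }\quot_d .
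$$
Both are graded sheaves with zero differential, and $\CK$ is a graded commutative algebra. On $\quot_d\times C$ there is a map of graded sheaves
$$
u:\CV\longrightarrow\CK\otimes\CF .
$$
Its first component is the quotient $V\to\CF$. Its second component is the map $A^\vee\to(A^{[d]})^\vee\otimes\CF$ which corresponds to the evaluation $\pi^*A^{[d]}\to\CF\otimes A$.

Let $\CF_i$ be the pull-back of $\CF$ to $\quot_d\times C^b$ along the $i$-th copy of $C$. Since $\CF$ is flat over $\quot_d$, the tensor product of the $\CF_i$ needs no deriving, and the same holds for its base changes. Multiplying $b$ copies of $u$ in the algebra $\CK$ gives an $S_b$-equivariant map
$$
u_b:\CV^{\boxtimes b}\longrightarrow\CK\otimes\CF_1\otimes\dots\otimes\CF_b .
$$

\begin{proposition}
\label{prop:key}
If $d\geq b+g$, then $u_b$ induces an isomorphism
$$
\theta_b:\CO_{\Pic^d}\boxtimes\CV^{\boxtimes b}\xrightarrow{\ \sim\ }R(\aj\times\Id_{C^b})_*\big(\CK\otimes\CF_1\otimes\dots\otimes\CF_b\big).
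$$
\end{proposition}

\begin{proof}
We use induction on $b$, simultaneously for all $d$ and all $V$ of rank $r$. The case $b=0$ is Lemma \ref{lem:base}, so let $b\geq1$. On $Y\times C$ we have an exact sequence
$$
0\to\CF'\to\CF\to\CF''\to0,
$$
where $\CF'$ and $\CF''$ parameterize $V'/E$ and $V/V'$. Let $\CK'$ and $\CK''$ be the algebras built from $\CF'$ and $\CF''$ in the way $\CK$ is built from $\CF$. Then $\CK'$ is a quotient of $p^*\CK$, while
$$
\CK''=\bigoplus_j\wedge^jA^\vee\otimes\CL^{-j}[j]
$$
is a subalgebra of $p^*\CK$ which is pulled back from $\BP(V)$. Filter $p^*\CK$ by the powers of the ideal generated by $A^\vee\otimes\CL^{-1}[1]$. The associated graded algebra is $\CK''\otimes\CK'$.

\medskip

\noindent\emph{Step 1.} On $Y\times C^{b-1}$, extend $u_{b-1}$ to a $\CK''$-linear map
$$
v:\CK''\otimes\CV^{\boxtimes(b-1)}\longrightarrow p^*\CK\otimes\CF_1\otimes\dots\otimes\CF_{b-1}.
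$$
We claim that $v$ induces an isomorphism on $\BP(V)\times\Pic^d\times C^{b-1}$,
\begin{equation}
\label{eqn:step}
\CK''\boxtimes\CO_{\Pic^d}\boxtimes\CV^{\boxtimes(b-1)}\xrightarrow{\ \sim\ }R(q\times\aj p\times\Id)_*\big(p^*\CK\otimes\CF_1\otimes\dots\otimes\CF_{b-1}\big).
\end{equation}
The map $v$ respects the filtrations. Its associated graded is the identity of $\CK''$ tensored with the product $\bar u_{b-1}$ of $b-1$ copies of
$$
\bar u:\CV\xrightarrow{\ u\ }p^*\CK\otimes\CF\longrightarrow\CK'\otimes\CF .
$$
By the projection formula, it is enough to prove the analogue of \eqref{eqn:step} for $\bar u_{b-1}$. Since $q$ is flat, we may check this over each closed point $V'\subset V$ of $\BP(V)$.

Let $V/V'=\BC_x$ and $\CV'=V'\oplus A^\vee[1]$. The evaluation map sends $\pi_*(\CF'\otimes A)$ into $\CF'\otimes A$. Hence on $\quot_{d-1}(V')\times C$ we have a commutative diagram with exact rows
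$$
\begin{array}{ccccccccc}
0&\to&\CV'&\to&\CV&\to&\BC_x&\to&0\\
&&\big\downarrow{\scriptstyle u'}&&\big\downarrow{\scriptstyle\bar u}&&\big\downarrow&&\\
0&\to&\CK'\otimes\CF'&\to&\CK'\otimes\CF&\to&\CK'\otimes\BC_x&\to&0 .
\end{array}
$$
Here $u'$ is the map $u$ for $V'$ and $d-1$, and the right vertical arrow is the unit of $\CK'$.

It follows that $\bar u_{b-1}$ is a filtered map, with graded pieces indexed by the subsets $I\subset\{1,\dots,b-1\}$. The piece for $I$ is $u'_{|I|}$ in the factors belonging to $I$, and the identity of $\BC_x$ in the others. On this fiber, $\aj p$ is the map $\aj$ for $V'$ followed by translation by $x$. Since $d-1\geq|I|+g$, the induction hypothesis applies to every piece. This proves \eqref{eqn:step}.

\medskip

\noindent\emph{Step 2.} Apply Lemma \ref{lem:hecke} to the factor $\CF_b$. By the projection formula, the target of $\theta_b$ becomes
$$
R(\aj p\times\Id_{C^{b-1}}\times p_C)_*\big(p^*\CK\otimes\CF_1\otimes\dots\otimes\CF_{b-1}\otimes\CL\big).
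$$
By \eqref{eqn:step}, this is $\CO_{\Pic^d}\boxtimes\CV^{\boxtimes(b-1)}\boxtimes R\pr_*(\CK''\otimes\CL)$, where $\pr:\BP(V)\to C$ is the projection.

We now identify the map $\theta_b$. Evaluation followed by $\CF\otimes A\to\CF''\otimes A$ factors through $\pi_*(\CF''\otimes A)$. So the last copy of $u$, followed by $\CF_b\to\CL$, takes values in $\CK''\otimes\CL$. There it agrees with the map $u$ for $\quot_1=\BP(V)$. Therefore $\theta_b$ is the identity of $\CO_{\Pic^d}\boxtimes\CV^{\boxtimes(b-1)}$, multiplied externally by the induced map
\begin{equation}
\label{eqn:last}
\CV\longrightarrow R\pr_*(\CK''\otimes\CL)=\bigoplus_{j=0}^{\rank A}\wedge^jA^\vee\otimes R\pr_*\CO(1-j)[j].
\end{equation}
The terms with $j\geq2$ vanish because $\rank A<r$. The other two are $V$ and $A^\vee[1]$, and \eqref{eqn:last} is the identity on each.
\end{proof}

\subsection{Exterior powers}

\begin{proof}[Proof of Theorem \ref{thm:taut}]
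Tensor $\theta_b$ with $B^{\boxtimes b}$, push forward along $C^b$, and take the sign component for $S_b$. We obtain
$$
\wedge^b\Big(H^\bullet(C,V\otimes B)\oplus\Ext^\bullet_C(A,B)[1]\Big)\otimes\CO_{\Pic^d}\ \cong\ R\aj_*\big(\CK\otimes\wedge^bB^{[d]}\big).
$$
The map $u_b$ sends the terms with $a$ factors $A^\vee[1]$ to the $a$-th summand of $\CK$, so this isomorphism splits according to $a$. Since $\wedge^a(H[1])=(S^aH)[a]$, its $a$-th component is the required formula shifted by $a$. Formula \eqref{eqn:ext} follows by base change.
\end{proof}

The case $a=b=0$ shows that $\quot_\Lambda$ is connected.

\begin{remark}
\label{rem:natural}
For $a=b=\ell$, the isomorphism \eqref{eqn:ext} is the $\ell$-th power of the map
$$
R\Hom(A,B)\to R\Hom(A^{[d]},B^{[d]}).
$$
In particular, when $A=B$ it takes $\Id^\ell$ to a nonzero multiple of the identity. The construction also makes sense for families of bundles $A$ and $B$. It then gives a morphism of perfect complexes on the base, which is an isomorphism because it is one on every fiber.
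\end{remark}

\section{The moduli spaces of stable bundles}

\subsection{Full faithfulness and semiorthogonality}

Write $W_E=\wedge^\ell E^{[d]}$. We recall the Bondal--Orlov criterion \cite{bo}. An integral functor $\Phi$ between smooth projective varieties, with source $X$, is fully faithful if the following hold:
\begin{itemize}
\item $\Ext^\bullet(\Phi\BC_x,\Phi\BC_y)=0$ for $x\neq y$;
\item $\Ext^\bullet(\Phi\BC_x,\Phi\BC_x)$ lies in degrees $[0,\dim X]$ and is one-dimensional in degree $0$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and (b)]
The functor $\Phi^{n,e}_\ell$ takes the skyscraper sheaf at $E$ to $W_E$. By \eqref{eqn:ext},
$$
\Ext^\bullet_{\quot_\Lambda}(W_E,W_{E'})\cong S^\ell\Ext^\bullet_C(E,E').
$$
We evaluate the right-hand side as in \cite{krug2}. If $E\not\cong E'$, then $\Ext^\bullet_C(E,E')$ lies in degree $1$ and has dimension $n^2(g-1)<\ell$. So its $\ell$-th graded symmetric power vanishes. If $E=E'$, we get $\bigoplus_i\wedge^i\Ext^1(E,E)[-i]$, and $\Ext^1(E,E)$ has the dimension of $\MM(n,e)$. The criterion therefore applies.

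The functor $\widetilde\Phi^{n,e}_\ell$ takes the skyscraper sheaf at $(E,\xi)$ to $W_E\otimes L\aj^*\BC_\xi$. By Theorem \ref{thm:taut} and the projection formula, the extension groups between two such objects are
$$
S^\ell\Ext^\bullet_C(E,E')\otimes\Ext^\bullet_{\Pic^d}(\BC_\xi,\BC_{\xi'}),
$$
and the criterion applies again. This proves (a).

The functors in (b) have adjoints, so it suffices to check the vanishing on skyscraper sheaves at $E\in\MM(n,e)$ and $E'\in\MM(n',e')$. If $\ell>\ell'$, then \eqref{eqn:ext} is zero. If $\ell=\ell'$ and $en'-e'n>0$, then $\Hom(E,E')=0$ by stability. Hence $\Ext^1(E,E')$ has dimension $en'-e'n+nn'(g-1)$. This is less than $\ell$ by assumption, so $S^\ell\Ext^\bullet_C(E,E')=0$.
\end{proof}

\subsection{The position of the image}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Let $\CA$ be the subcategory generated by the blocks \eqref{eqn:blocks}. It is admissible, and so closed under direct summands.

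We first show that $\CA$ contains the image of $\be_{k_1}\circ\dots\circ\be_{k_d}$ whenever $0\leq k_i\leq n$ and $\sum k_i=\ell$. For a non-decreasing sequence, this is the first fact of Subsection \ref{sub:blocks}. Otherwise, the second fact replaces the sequence by lexicographically smaller ones. These have the same sum and still have entries in $[0,n]$, so we conclude by induction.

By \eqref{eqn:filtration}, it follows that $Rt_*Lt^*(W_E\otimes L\aj^*\BC_\xi)$ lies in $\CA$. So does its summand $W_E\otimes L\aj^*\BC_\xi$. Thus the right adjoint of $\widetilde\Phi^{n,e}_\ell$ sends $\CA^\perp$ to objects which are orthogonal to all skyscraper sheaves, and such objects are zero. Hence the image of $\widetilde\Phi^{n,e}_\ell$ lies in ${}^\perp(\CA^\perp)=\CA$.
\end{proof}

\section{The moduli stack}

\subsection{The counit}

In this section $Q=\quot_\Lambda$ and $\mathcal W=\wedge^\ell\CU^{[d]}$ on $\fB\times Q$. We write $\mu_{\max}$ for the maximal slope of a nonzero subsheaf.

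Perfect complexes on $\fB$ have finite-dimensional cohomology. Indeed, $\fB$ is an open union of finitely many Harder--Narasimhan strata, and the local cohomology along each stratum is finite-dimensional \cite[Section 1]{tw}. Consequently $\Phi_\ell$ does take values in $\DD_Q$. By duality on $Q$, its left adjoint is
$$
\Psi(\gamma)=R\pr_{\fB*}\big(\gamma\otimes\mathcal W^\vee\otimes\omega_Q\big)[\dim Q].
$$

Let $G$ be negative of central weight $-\ell$. To prove Theorem \ref{thm:stack}, we must show that the counit $\Psi\Phi_\ell(G)\to G$ is an isomorphism. It suffices to check this on the derived fiber at each bundle $E_0\in\fB$, which we now fix.

Let $\CH$ be the perfect complex on $\fB$ with fibers $R\Hom_C(E,E_0)$. Serre duality and Remark \ref{rem:natural} give
$$
\Psi\Phi_\ell(G)\big|_{E_0}\cong R\Gamma\Big(\fB,\ G\otimes\big(R\pr_{\fB*}\mathcal{H}om(\mathcal W,W_{E_0})\big)^\vee\Big)\cong R\Gamma\big(\fB,G\otimes S^\ell\CH^\vee\big).
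$$
As for any integral functor, the fiber of the counit is restriction to the point $E_0$, followed by pairing with the identity of $W_{E_0}$. By Remark \ref{rem:natural}, this is a nonzero multiple of the map
\begin{equation}
\label{eqn:counit}
R\Gamma\big(\fB,G\otimes S^\ell\CH^\vee\big)\longrightarrow G|_{E_0}
\end{equation}
which restricts to $E_0$ and evaluates at $\Id\in\Hom(E_0,E_0)$.

\subsection{The stack of maps to $E_0$}

Choose an effective divisor $D$ of degree $\delta$ such that
\begin{equation}
\label{eqn:large}
\Ext^1(E',E_0(D))=0\qquad\text{for every bundle }E'\text{ with }\mu_{\max}(E')\leq c .
\end{equation}
By Serre duality, this holds once all Harder--Narasimhan slopes of $E_0(D)$ exceed $c+2g-2$. Then $\CH$ is represented by a map of vector bundles $\CH^0\to\CH^1$ with fibers
$$
\Hom(E,E_0(D))\longrightarrow\Hom(E,E_0(D)/E_0).
$$

Let $\fA$ be the total space of $\CH^0$. It is a smooth stack of finite type, which parameterizes pairs $(E,\phi:E\to E_0(D))$. The pull-back of $\CH^1$ to $\fA$ has a tautological section, which vanishes when $\phi$ lands in $E_0$. Let $\Kos$ be its Koszul complex.

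The direct image of $\Kos$ on $\fB$ is $\bigoplus_jS^j\CH^\vee$, and the $j$-th summand has central weight $j$. So the source of \eqref{eqn:counit} is $R\Gamma(\fA,G\otimes\Kos)$.

The locus $\fA^\circ$ where $\phi$ is injective is an open subscheme of $\quot_{n\delta}(E_0(D))$. Its dimension is $n^2\delta$, which is the rank of $\CH^1$. An injection between bundles of the same rank and degree is an isomorphism. Therefore the zero scheme of the section on $\fA^\circ$ is the reduced point $(E_0,\Id)$, and $\Kos$ resolves this point. Thus \eqref{eqn:counit} is the restriction map
\begin{equation}
\label{eqn:restriction}
R\Gamma(\fA,G\otimes\Kos)\longrightarrow R\Gamma(\fA^\circ,G\otimes\Kos).
\end{equation}
Its fiber is the local cohomology of $G\otimes\Kos$ along the closed subset
$$
\fZ=\big\{(E,\phi)\ \big|\ \phi(E)\subset E_0,\ \ker\phi\neq0\big\}.
$$

\subsection{Stratification by the kernel}

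Let $1\leq k\leq n$ and $f\in\mathbb Z$. Consider the flattening stratum of $\operatorname{coker}\phi$ in $\fA$ on which $K=\ker\phi$ has rank $k$ and degree $f$. Let $\fS=\fS_{k,f}$ be its open substack where the image $E'=\phi(E)$ is zero or has $\mu_{\max}(E')\leq c$.

The last condition is automatic on $\fZ$, because there $E'\subset E_0$. So finitely many of the sets $\fS_{k,f}\cap\fZ$ partition $\fZ$. By semicontinuity of the Hilbert polynomial, they can be ordered so that each is closed in the complement of the previous ones.

Sending $(E,\phi)$ to $(K,E')$ defines a morphism
$$
\fS\longrightarrow\fT=\fB^{\leq c}_{k,f}\times\big\{E'\subset E_0(D)\big\}.
$$
Here $E'$ has rank $n-k$, degree $e-f$ and $\mu_{\max}(E')\leq c$. The second factor is a point if $k=n$. Otherwise it is open in a vector bundle over $\fB^{\leq c}_{n-k,e-f}$, by \eqref{eqn:large}. So $\fT$ is smooth.

Every extension of $E'$ by $K$ belongs to $\fB$. Therefore $\fS\to\fT$ is the vector bundle stack with fibers $[\Ext^1(E',K)/\Hom(E',K)]$, and $\fS$ is smooth. Its zero section consists of the split extensions $E=E'\oplus K$. The group $\BC^*$ which scales $K$ preserves $\phi$, and so it acts on the fibers of any perfect complex at these points.

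\begin{lemma}
\label{lem:weights}
If a perfect complex $X$ on $\fS$ has only negative weights at all split extensions, then $R\Gamma(\fS,X)=0$.
\end{lemma}

\begin{proof}
Smooth locally on $\fT$, we have $\fS=[N_1/N_0]$ for vector bundles $N_0,N_1$ of weight $1$. The pull-back of $X$ to $N_1$ is a perfect graded module over $\operatorname{Sym}N_1^\vee$. This algebra is generated in weight $-1$, and the derived fiber of the module along the zero section has negative weights. By the graded Nakayama lemma, the module has negative weights.

The direct image of $X$ on $\fT$ is the Chevalley--Eilenberg complex of this module. Forming it involves tensoring with $\wedge^\bullet N_0^\vee$, which can only lower the weights. Since $\BC^*$ acts centrally on the objects of $\fT$, a complex on $\fT$ with no part of weight zero has no cohomology.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{thm:stack}]
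We must show that \eqref{eqn:restriction} is an isomorphism. The support of $\Kos$ meets $\fS=\fS_{k,f}$ in $\fS\cap\fZ$. So it is enough to prove that the local cohomology of $G\otimes\Kos$ along each locally closed substack $\fS\subset\fA$ vanishes.

Let $N$ be the normal bundle of $\fS$. The local cohomology has an exhaustive increasing filtration whose quotients are shifts of
\begin{equation}
\label{eqn:terms}
R\Gamma\Big(\fS,\ S^jN\otimes\det N\otimes\wedge^i(\CH^1)^\vee\otimes G\Big),\qquad i,j\geq0 .
\end{equation}
We compute the weights at a split point $E=E'\oplus K$. As virtual representations of $\BC^*$, the tangent complexes there are
\begin{align*}
T\fA&=R\Hom(E,E_0(D))-R\Hom(E,E),\\
T\fS&=R\Hom(E',E_0(D))-R\Hom(E',E')-R\Hom(K,K)-R\Hom(E',K).
\end{align*}
Their difference is $N=R\Hom(K,E_0(D))-R\Hom(K,E')$, so $N$ is pure of weight $-1$. Since $E_0$ has the same rank and degree as $E'\oplus K$, we find
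$$
\rank N=\chi(K,K)+kn\delta=kn\delta-k^2(g-1).
$$
The weights of $\wedge^i(\CH^1)^\vee$ are at most $\dim\Hom(K,E_0(D)/E_0)=kn\delta$. Those of $G$ are less than $-k^2(g-1)$. Hence every weight of the complex in \eqref{eqn:terms} is strictly less than
$$
-j-\big(kn\delta-k^2(g-1)\big)+kn\delta-k^2(g-1)=-j\leq0 .
$$
By Lemma \ref{lem:weights}, all the groups \eqref{eqn:terms} vanish.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hn}]
The splittings $E'\oplus K$ in $\fB$ are parameterized by the stacks $\fB^{\leq c}_{n-k,e-f}\times\fB^{\leq c}_{k,f}$. These are of finite type, and only finitely many are nonempty, since $e-(n-k)c\leq f\leq kc$. So the weights of finitely many given objects are bounded.

Fix $x\in C$. Tensoring with $(\det\CU_x)^{-1}$ is an autoequivalence of $\DD_\fB$ which lowers the weights at $E'\oplus K$ by $k$. After enough such twists, the given objects are negative, with some common central weight $-\ell$. Negativity is preserved by shifts, cones and direct summands. The first claim now follows from Theorem \ref{thm:stack}, for all $d\geq\ell+g$.

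By Halpern-Leistner's theorem \cite{hl1, hl2}, the Harder--Narasimhan stratification induces a semiorthogonal decomposition of $\DD_\fB$. It has one block for each type $(n_i,e_i)_{1\leq i\leq m}$ occurring in $\fB$ and each $(w_1,\dots,w_m)\in\mathbb Z^m$. This block is the part of weights $(w_1,\dots,w_m)$ of the derived category of the product of the semistable stacks, and it has central weight $\sum w_i$.

When the pairs $(n_i,e_i)$ are coprime, the block is equivalent to $\DD_{\MM(n_1,e_1)\times\dots\times\MM(n_m,e_m)}$, which is generated by a single object. Given finitely many such types with the same total rank and degree, choose $c$ so that they all occur in $\fB$, and take all $w_i=0$. Now apply the first claim to the subcategory generated by these blocks. Their images are admissible, because they are derived categories of smooth projective varieties.
\end{proof}

\section{Appendix}

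\subsection{The bound on the rank}

\begin{proposition}
\label{prop:sharp}
Let $C$ be very general, let $\gcd(n,e)=1$, and suppose that $n\geq r$. Then there is no fully faithful exact functor $\DD_{\MM(n,e)\times\Pic^d}\to\DD_{\quot_d}$, for any $d$.
\end{proposition}

\begin{proof}
By Orlov's theorem \cite{orlov}, such a functor is an integral functor. It therefore induces an injection on rational cohomology which commutes with the Hodge group.

For very general $C$, the Hodge group of $H^1(C)$ is $Sp_{2g}$. We write the character of $H^1(C)$ as $\sum_{i=1}^g(y_i+y_i^{-1})$, and compare the degrees in $y_g$ of the characters of the two sides.

The cohomology of a symmetric power of $C$ is a sum of exterior powers of $H^1(C)$, so it has degree at most $1$ in $y_g$. By \eqref{eqn:sod}, the cohomology of $\quot_d$ has degree at most $r$. The cohomology of $\Pic^d$ has degree $1$. It thus suffices to show that the cohomology of $\MM(n,e)$ has degree $n$.

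Let $B^g_n$ and $S^g_{n,e}$ be the graded characters of the cohomology of the stack of all bundles and of the semistable stack, with $z$ recording the cohomological degree. By Atiyah--Bott \cite{ab},
$$
B^g_n=\frac{1-z^{2n}}{\prod_{k=1}^n(1-z^{2k})^2}\ \prod_{k=1}^n\prod_{i=1}^g(1+y_iz^{2k-1})(1+y_i^{-1}z^{2k-1}).
$$
They also show that the Harder--Narasimhan stratification is perfect. Its Gysin sequences are sequences of Hodge structures, so
\begin{equation}
\label{eqn:recursion}
B^g_n=\sum z^{2\sum_{i<j}\left(n_je_i-n_ie_j+n_in_j(g-1)\right)}\ \prod_iS^g_{n_i,e_i},
\end{equation}
where the sum runs over the types of rank $n$ and degree $e$.

By induction on $n$, the series $S^g_{n,e}$ has degree at most $n$ in $y_g$. The coefficient of $y_g^n$ in $B^g_n$ is $z^{n^2}B^{g-1}_n$. Take this coefficient in \eqref{eqn:recursion}, and use $n^2=\sum n_i^2+2\sum_{i<j}n_in_j$ to compare the result with the recursion in genus $g-1$. Induction on $n$ then shows that the coefficient of $y_g^n$ in $S^g_{n,e}$ is $z^{n^2}S^{g-1}_{n,e}$.

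This is nonzero, because semistable bundles of every rank and degree exist in genus $g-1\geq1$. The character of $H^\bullet(\MM(n,e))$ is $(1-z^2)S^g_{n,e}$, so it has degree $n$ in $y_g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} M. Atiyah, R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.

\bibitem{bgl} E. Bifet, F. Ghione, M. Letizia, \emph{On the Abel--Jacobi map for divisors of higher rank on a curve}, Math. Ann. 299 (1994), 641--672.

\bibitem{bo} A. Bondal, D. Orlov, \emph{Semiorthogonal decomposition for algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem{gls} A. Gautam, F. Lin, S. Sinha, \emph{A Borel--Weil--Bott theorem for Quot schemes on $\BP^1$}, arXiv:2511.03519.

\bibitem{hl1} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015), 871--912.

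\bibitem{hl2} D. Halpern-Leistner, \emph{Derived $\Theta$-stratifications and the $D$-equivalence conjecture}, arXiv:2010.01127.

\bibitem{krug1} A. Krug, \emph{Extension groups of tautological bundles on punctual Quot schemes of curves}, arXiv:2305.17124.

\bibitem{krug2} A. Krug, \emph{Embeddings of derived categories of moduli spaces into symmetric powers}, arXiv:2610.10708.

\bibitem{lm} K.-S. Lee, H.-B. Moon, \emph{Derived category and ACM bundles of moduli space of vector bundles on a curve}, arXiv:2201.10033.

\bibitem{mn} A. Marian, A. Negu\c{t}, \emph{Derived categories of Quot schemes on smooth curves and tautological bundles}, arXiv:2411.08695.

\bibitem{mos} A. Marian, D. Oprea, S. Sam, \emph{On the cohomology of tautological bundles over Quot schemes of curves}, arXiv:2211.03901.

\bibitem{os} D. Oprea, S. Sinha, \emph{Euler characteristics of tautological bundles over Quot schemes of curves}, arXiv:2207.01675.

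\bibitem{orlov} D. Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. 84 (1997), 1361--1381.

\bibitem{teleman} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000), 1--43.

\bibitem{tw} C. Teleman, C. Woodward, \emph{The index formula for the moduli of $G$-bundles on a curve}, Ann. of Math. 170 (2009), 495--527.

\bibitem{tevelev} J. Tevelev, \emph{Braid and phantom}, arXiv:2304.01825.

\bibitem{tt} J. Tevelev, S. Torres, \emph{The BGMN conjecture via stable pairs}, arXiv:2108.11951.

\bibitem{toda} Y. Toda, \emph{Derived categories of Quot schemes of zero-dimensional quotients on curves}, arXiv:2207.09687.

\end{thebibliography}

\end{document}
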